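\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\title{Markovian avoidance couplings of $n-o(n)$ random walks\\ on the complete graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given the complete graph on $n$ vertices, with or without loops, we construct a Markovian coupling of $n-O(\sqrt{n\log n})$ simple random walks which move in turn and never collide. The maximal size of an avoidance coupling is therefore asymptotic to $n$. This answers in the negative the question of Angel, Holroyd, Martin, Wilson and Winkler whether there is an upper bound $cn$ with $c<1$. It also solves the problem of finding Markovian couplings of linear size for all $n$. The best previous lower bounds for general $n$ were $n/4$ and, in the Markovian case, of order $n/\log n$. The construction rests on a discrete counterpart of the dynamic Bessel bridge of Campi, \c Cetin and Danilova: each walker is steered away from a region chosen by a hidden signal, yet remains a simple random walk in its own filtration.
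\end{abstract}

\section{Introduction}

The object of this paper is to place as many random walks as possible on a complete graph so that they never meet. Let $K_n$ be the complete graph on $[n]=\{1,\dots,n\}$, and let $K_n^*$ be the same graph with a loop at every vertex. Walkers $1,\dots,k$ move one at a time in cyclic order. We look for a joint law under which
\begin{enumerate}
\item no walker ever moves to a vertex occupied by another one;
\item each walker is a simple random walk in its own filtration.
\end{enumerate}
Following Angel, Holroyd, Martin, Wilson and Winkler \cite{AHMWW}, such a law is called an {\em avoidance coupling}. It is {\em Markovian} if the law of each move depends only on the current positions and on whose turn it is. We show that Markovian avoidance couplings exist with $k=n-O(\sqrt{n\log n})$.

The problem has an easy half and a hard half. It is easy to keep the graph almost full. Cut $[n]$ into roughly $\sqrt n$ districts, split the walkers into teams that spread evenly over the districts, and within each district let every team take over the vertices just vacated by the preceding team. This motion is predictable. It ceases to be so if the vertices of each district are renamed at random from time to time, which can be done without collisions when the district is empty. The hard half is thus to keep the walkers out of a prescribed district without changing the law of any one of them.

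For this we use the idea behind the dynamic Bessel bridge of Campi, \c Cetin and Danilova \cite{CCD}. There a process receives a drift, depending on a hidden signal, which keeps it away from $0$ until a time dictated by the signal. The conditional law of the signal given the past of the process is explicit, and it shows that the process is still a Brownian motion in its own filtration. In our discrete version, Lemma \ref{l:bridge}, the signal is the timetable by which the districts are closed. A sequence is steered away from the signal until it has visited every other value, and it is nevertheless i.i.d. Only one step in about $\sqrt n$ has to be altered, so the teams remain almost evenly spread.

Our motivation is the question of the maximal size of an avoidance coupling, raised in \cite[Section 9]{AHMWW}. In the frequency hopping interpretation of \cite{F}, this is the number of transmitters that can share $n$ channels while hopping in turn and unpredictably. An upper bound $cn$ with $c<1$ was asked for in \cite{AHMWW}; the question is taken up again in \cite{BS}, and such a bound is described as plausible in \cite{BP}. The existence of Markovian couplings of linear size for general $n$ is recorded as open in \cite[Section 2.1]{BS}. Our theorem settles both questions.

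Angel et al.\ \cite{AHMWW} gave Markovian couplings of $2^d$ walkers on $K_{2^{d+1}+1}$, $K^*_{2^{d+1}}$ and $K^*_{2^{d+1}+1}$. By taking products and unions they obtained Markovian couplings of order $n/\log n$ walkers for all $n$. By adding vertices they obtained non-Markovian couplings of $n/4$ walkers on $K_n^*$, and Feldheim \cite{F} proved the bound $\lceil n/4\rceil$ for $K_n$. The best upper bound is $\lceil n-\log n\rceil$, due to Bates and Sauermann \cite{BS}. Other graphs are treated in \cite{BP,I}. Clusters of vertices already appear in \cite{AHMWW}, and random renaming of vertices in \cite{F}. Those constructions cannot be iterated to give our result, since none of the three operations just mentioned increases the ratio $k/n$. We also borrow three standard devices. A small error in law is charged to one flexible object, in the spirit of the absorbing method \cite{RRS}. Sample spaces are reduced by linear algebra, as in \cite{KM}. Information is hidden in parities, as in \cite{AP}.

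Section \ref{s:main} states the main result, Theorem \ref{t:main}. Section \ref{s:proof} proves it, assuming a proposition whose proof, by filtering, occupies Section \ref{s:signal}. Two auxiliary results are proved in the Appendix.

\section{Formulation of the main result}\label{s:main}

Let $G$ be $K_n$ or $K_n^*$. We write $X^w_m$ for the position of walker $w\in[k]$ after its move in round $m\ge0$, and $X_m=(X^1_m,\dots,X^k_m)$. The process $X$ is an avoidance coupling on $G$ if every $X^w$ is a simple random walk on $G$ and, almost surely,
\begin{equation}\label{e:avoid}
X^w_m\ne X^{w'}_m\quad\text{and}\quad X^w_{m+1}\ne X^{w'}_m\qquad\text{for all } w<w',\ m\ge0.
\end{equation}
It is Markovian if the conditional law of $X^w_{m+1}$ given all earlier positions is a function, not depending on $m$, of $w$ and
\[
(X^1_{m+1},\dots,X^{w-1}_{m+1},X^w_m,\dots,X^k_m).
\]

\begin{theorem}\label{t:main}
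There is an absolute constant $C$ such that, for all $n\ge2$ and all integers $k$ with
\[
1\le k\le n-C\sqrt{n\log n},
\]
there is a Markovian avoidance coupling of $k$ walkers on $K_n$, and one on $K_n^*$.
\end{theorem}

The theorem also gives the asymptotic answer to the {\em $1$-avoidance} problem of \cite{AHMWW,BS}. Let $q_k$ be the supremum of those $q$ for which $k$ i.i.d.\ Bernoulli$(q)$ sequences, updated in turn, can be coupled so that no two equal $1$ at the same moment.

\begin{corollary}
The maximal size of an avoidance coupling on $K_n$ or $K_n^*$, with or without the Markovian requirement, is $(1-o(1))n$. Moreover, $kq_k=1-O(\sqrt{(\log k)/k})$.
\end{corollary}
\begin{proof}
The first claim is immediate, and so is $q_k\le1/k$. For large $k$ the theorem applies on $K_n^*$ with $n=k+\lceil 2C\sqrt{k\log k}\rceil$. Recording the visits to vertex $1$ gives $q_k\ge1/n$.
\end{proof}

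We do not determine the order of the number of vertices that must stay empty. By \cite{BS} and Theorem \ref{t:main}, it lies between $\log n$ and $\sqrt{n\log n}$. No attempt is made to optimise $C$.

Two features of the proof can be anticipated. First, a walker who is about to move has at most $n-k+1$ available vertices. Its law given the joint past is thus very far from uniform, and becomes uniform only after projection on its own filtration. Second, no set of two or more vertices can be emptied with certainty within a bounded time, since a random walk stays in it for any given time with positive probability. We shall therefore exempt one walker at a time from the closures.

\section{Proof of the main result}\label{s:proof}

By increasing $C$ we may assume that $n$ is large. From now on $C$ and $c$ denote positive absolute constants that may change from line to line, and $C_0\ge1$ is the absolute constant of Lemma \ref{l:est}. Put
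\[
N=\big\lfloor\sqrt{n/\log n}\big\rfloor,\qquad T=2N,\qquad b=\lfloor n/N\rfloor,
\]
\[
h=\lceil100C_0\log n\rceil,\qquad r=\lfloor b/2\rfloor-h-1,\qquad k_0=2rN.
\]
Then
\begin{equation}\label{e:par}
8T\le r\le n/N,\qquad n\ge k_0\ge n-N(2h+4)\ge n-C\sqrt{n\log n}.
\end{equation}
We first construct an avoidance coupling of $k_0$ walkers and then make it Markovian.

Partition $[n]$ into {\em districts} $D_a$, $a\in\Z_N$, each of size $b$ or $b+1$. Group the walkers into {\em pairs} $p=(i,j)$, with $i\in[r]$ and $j\in\Z_N$. The $N$ pairs with first coordinate $i$ form {\em team} $i$, and the walkers are numbered so that the teams move in the order $1,\dots,r$. The teams $i\le r/2$ form the {\em first half} and the others the {\em second half}. In each half fix $\lfloor n/500\rfloor$ disjoint {\em registers}, each consisting of $100$ pairs from distinct teams. This is possible because $rN\sim n/2$. Pairs and registers are needed only for the Markov property.

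An {\em itinerary} over an interval of rounds is a sequence $y=(y_{m,1},y_{m,2})_m$ in $[n]^2$ with $y_{m,1}\ne y_{m,2}$. We call $y_{m,1}$ and $y_{m,2}$ the first and second {\em entries} of round $m$. The itinerary is {\em uniform} if its terms are independent and uniformly distributed. It determines a walk by $x_0=y_{0,1}$ and
\begin{equation}\label{e:rule}
x_m=\begin{cases}y_{m,2}&\text{if } G=K_n\text{ and }y_{m,1}=x_{m-1},\\ y_{m,1}&\text{otherwise.}\end{cases}
\end{equation}
Since $\frac1n+\frac1{n(n-1)}=\frac1{n-1}$, a uniform itinerary gives a simple random walk on $G$.

A {\em plan} $\omega=(u,(y^p)_p)$ consists of a {\em signal} $u\in\Z_N$ and, for each pair $p$, an itinerary $y^p$ over the rounds $0,\dots,T-1$. In round $m$ the district $D_{u+\lfloor m/2\rfloor}$ is {\em closed} and the others are {\em open}. Every district is thus closed for two consecutive rounds.

Given two plans $\omega,\omega'$, concatenate them, so that each $y^p$ runs over the rounds $0,\dots,2T-1$. A first entry $y^p_{m,1}$ is {\em plain} if its vertex occurs nowhere else in $y^p$ and no other pair of the same team has its first entry of round $m$ in the same district. A second entry $y^p_{m,2}$ is {\em needed} if $m\ge1$ and $y^p_{m,1}\in\{y^p_{m-1,1},y^p_{m-1,2}\}$. The {\em special} entries are the non-plain first entries and the needed second entries. We say that $(\omega,\omega')$ is {\em compatible} if:
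\begin{itemize}
\item[(C1)] no entry lies in a district that is closed in its round;
\item[(C2)] in each round, each district contains at most $C_0\log n$ special entries;
\item[(C3)] each $y^p$ has at most $\log n$ entries in any district and at most $30$ entries at any vertex;
\item[(C4)] in each round, each register has at most $30$ non-plain first entries.
\end{itemize}

The construction depends on the following result, which is proved in Section \ref{s:signal}.

\begin{proposition}\label{p:plan}
There are a law $P$ on plans and a law $\nu$ on couples $(u,y)$ such that:
\begin{itemize}
\item[i)] under $P$, $(u,y^p)$ has law $\nu$ for every $p$;
\item[ii)] under $\nu$, the signal $u$ is uniform and the itinerary $y$ is uniform; given $u$ and the districts of all entries, $y$ is uniform among the itineraries with those districts;
\item[iii)] two independent plans with law $P$ are compatible with probability at least $1-n^{-10}$.
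\end{itemize}
\end{proposition}

Our first task is to remove the failure probability in iii). At the same time we reduce the number of possible plans.

\begin{proposition}\label{p:chain}
There is a stationary Markov chain $\Theta_\ell=(\omega_\ell,W_\ell,\gamma_\ell)$, $\ell\in\Z$, with at most $n^{4T+13}$ states and the following properties. Here $\omega_\ell=(u_\ell,(y^p(\ell))_p)$ is a plan, $W_\ell$ is a walker and $\gamma_\ell$ is an itinerary over $T$ rounds.
\begin{itemize}
\item[i)] Almost surely, every $(\omega_{\ell-1},\omega_\ell)$ is compatible.
\item[ii)] For a walker $w$ of the pair $p$, put $Y^w(\ell)=\gamma_\ell$ if $W_\ell=w$, and $Y^w(\ell)=y^p(\ell)$ otherwise. Then $(u_\ell,Y^w(\ell))$, $\ell\in\Z$, are i.i.d.\ with law $\nu$.
\end{itemize}
\end{proposition}
\begin{proof}
By Lemma \ref{l:support}, $P$ is a mixture of laws that satisfy Proposition \ref{p:plan}\,i) and charge at most $n^{2T+2}$ plans each. Draw $n^{10}$ of these laws independently from the mixing measure, and let $P'$ be their average. Separating the diagonal terms, we see that the expected $P'\otimes P'$-probability of incompatibility is at most $2n^{-10}$. Fix a realisation of $P'$ obeying this bound. It satisfies Proposition \ref{p:plan}\,i) and charges at most $n^{2T+12}$ plans.

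Call a plan $\omega$ in the support of $P'$ {\em safe} if
\[
P'\{\omega':(\omega,\omega')\text{ is not compatible}\}\le n^{-5}.
\]
By Markov's inequality the unsafe plans have mass at most $2n^{-5}$. For safe $\omega$, let $\mathcal G(\omega)$ be the set of safe $\omega'$ such that $(\omega,\omega')$ is compatible. The signal is uniform under $P'$, so for each of its values $u$,
\[
P'(\mathcal G(\omega)\mid u)\ge1-3Nn^{-5}\ge1-1/k_0.
\]
For a walker $w$ of the pair $p$, let $\nu_{\omega,u,w}$ be the law of $y^p$ under $P'(\cdot\mid u,\mathcal G(\omega))$. Then $(1-1/k_0)\nu_{\omega,u,w}\le\nu(\cdot\mid u)$, and hence
\[
\rho_{\omega,u,w}:=k_0\,\nu(\cdot\mid u)-(k_0-1)\,\nu_{\omega,u,w}
\]
is a probability measure.

The states of the chain are the triples whose plan is safe. From a state with plan $\omega$, draw $u\in\Z_N$ and $W\in[k_0]$ independently and uniformly. Given these, draw the new plan from $P'(\cdot\mid u,\mathcal G(\omega))$ and, independently, $\gamma$ from $\rho_{\omega,u,W}$. Take a stationary version of this finite chain. Claim i) and the bound on the number of states are clear. Given $(\Theta_{\ell'})_{\ell'<\ell}$, the signal $u_\ell$ is uniform. Given also $u_\ell=u$, the law of $Y^w(\ell)$ is
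\[
\Big(1-\frac1{k_0}\Big)\nu_{\omega_{\ell-1},u,w}+\frac1{k_0}\rho_{\omega_{\ell-1},u,w}=\nu(\cdot\mid u).
\]
This proves ii).
\end{proof}

Let {\em window} $\ell$ consist of the rounds $\ell T,\dots,\ell T+T-1$, and place $\Theta_\ell$ in it. Each walker now has a uniform itinerary $Y^w$ over all rounds. These itineraries collide. We shall rename their vertices so as to remove the collisions and keep the individual laws.

In each window, put a {\em wall} in $D_a$ between the two rounds in which it is closed. A {\em room} is a set $D_a\times I$, where $I$ is the interval of rounds between two successive walls of $D_a$. An entry lies in the room that contains its vertex and its round. The $N$ rooms between the walls of windows $\ell-1$ and $\ell$ form {\em block} $\ell$. Two facts follow from the definitions.
\begin{itemize}
\item[(R1)] If block $\ell$ meets round $m$, then the rounds $m-1,m,m+1$ lie in the union of windows $\ell-1$ and $\ell$.
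\item[(R2)] If $D_a$ is open in round $m$, then $D_a\times\{m-1,m,m+1\}$ lies in one room.
\end{itemize}
For entries in block $\ell$, the words plain, needed and special refer to $(\omega_{\ell-1},\omega_\ell)$. The walkers $W_{\ell-1}$ and $W_\ell$ are {\em exceptional} in this block. Every other walker has the itinerary of its pair throughout both windows. An entry of $Y^w$ in block $\ell$ is {\em active} if $w$ is exceptional there, or if it is a first entry, or if it is a needed second entry.

\begin{lemma}\label{l:cards}
By a rule depending only on $(\Theta_{\ell-1},\Theta_\ell)$, one can give every active entry in block $\ell$ a {\em card} in $[b]$, and declare some first entries $y^p_{m,1}$ in the block {\em free}, so that the following hold.
\begin{itemize}
\item[a)] Two active entries of one walker in one room have the same card if and only if they have the same vertex.
\item[b)] Let $w\ne w'$ and $m\le m'\le m+1$. If an entry of $w$ in round $m$ and an entry of $w'$ in round $m'$ lie in one room and have the same card, then $m'=m+1$ and $w<w'$.
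\item[c)] If $y^p_{m,1}$ is free, then it is plain and neither walker of $p$ is exceptional. Properties a) and b) persist if, at any set of free entries, the two walkers of the pair exchange their cards.
\item[d)] In each round, each register has at most $44$ first entries that lie in the block and are not free.
\end{itemize}
\end{lemma}
\begin{proof}
Fix $r+1+h=\lfloor b/2\rfloor$ disjoint two-element subsets of $[b]$, called cells. Of these, $r+1$ are {\em rotating} cells, indexed by $\Z_{r+1}$, and $h$ are {\em reserve} cells. Number the rounds of the two windows from $0$ to $2T-1$. Each room is treated separately, in three steps.
\begin{enumerate}
\item Consider the couples $(w,v)$ such that $w$ is exceptional and has an entry at the vertex $v$ in the room. There are at most $8T\le r$ of them. Give them distinct rotating cells. The entries of $w$ at $v$ receive the smaller card of the cell of $(w,v)$.

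\item A plain entry of team $i$ in round $m$ receives the rotating cell $i-m$, unless step 1 uses this cell for an entry of the room in round $m-1$, $m$ or $m+1$. In that case the plain entry is {\em displaced}. A team has at most one plain entry per room and round. So each entry of an exceptional walker displaces at most one entry of round $m$, and at most $12$ entries of round $m$ are displaced in the whole block.

\item Divide the special and the displaced entries of the room into classes, two entries being in the same class if they have the same pair and the same vertex. Join two classes if they belong to the same pair, or if they contain entries whose rounds differ by at most $1$. By (C2) and (C3), the degrees of this graph are at most
\[
30\cdot3\,(C_0\log n+12)+\log n<h.
\]
Colour it greedily with the reserve cells, and give each entry the cell of its class.
\end{enumerate}
In steps 2 and 3, the first walker of the pair takes the smaller card of the cell and the second walker takes the larger one. An exceptional walker ignores these two steps. An entry is declared free if it is plain, is not displaced, and its pair contains no exceptional walker. Then d) follows from (C4), since $30+12+2=44$.

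We check a) and b), allowing arbitrary exchanges at free entries. For an exceptional walker, a) is clear. For any other walker, a plain entry has a vertex that occurs only once. If it receives a cell in step 2, that cell is used only once by the pair, because the room lasts fewer than $r+1$ rounds. Distinct classes of the pair have distinct reserve cells, and no exchanges occur in those cells. This gives a).

In b), the two entries have the same cell. Different exceptional walkers have different cells. Step 2 rules out the case in which exactly one of $w,w'$ is exceptional. If the cell is a reserve cell, the two entries belong to the same class, so $w$ and $w'$ form a pair and have different cards. There remains the case in which both entries received their cell in step 2. Let $i,i'\in[r]$ be their teams, so that $i-m\equiv i'-m'$ modulo $r+1$. If $m'=m$, then $i=i'$, and by plainness $w,w'$ again form a pair and have different cards. If $m'=m+1$, then $i'=i+1$, and so $w<w'$.
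\end{proof}

A {\em labelling} $\pi_\ell$ of block $\ell$ consists of an injection $[b]\to D_a$ for each of its rooms $D_a\times I$. The {\em label} of an active entry is the image of its card under the injection of its room. Fix $(\Theta_{\ell-1},\Theta_\ell)$, and suppose for a moment that these injections are independent and uniform. For each walker, list the labels of its active entries in the block, both with and without exchange. This list takes at most $n^{8T}$ values. By Lemma \ref{l:support}, there is a law charging at most $n^{8T+1}$ labellings under which the list of every walker has the same distribution as before. Fix such a law for each value of $(\Theta_{\ell-1},\Theta_\ell)$. Given the whole chain $\Theta$, draw the $\pi_\ell$ independently from these laws.

Write $Z^w_{m,e}$ for the label of the active entry $Y^w_{m,e}$, and define $X^w$ by applying the rule (\ref{e:rule}) to $Z^w$.

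\begin{proposition}\label{p:coupling}
Let cards be exchanged at an arbitrary random set of free entries.
\begin{itemize}
\item[i)] The rule (\ref{e:rule}) uses only active entries, so $X$ is well defined. An exchange at $y^p_{m,1}$ swaps the positions of the two walkers of $p$ in round $m$ and has no other effect.
\item[ii)] $X$ satisfies (\ref{e:avoid}).
\item[iii)] If the exchanges of a pair $p$ are conditionally independent of $(\pi_\ell)$ given $\Theta$, then each walker of $p$ is a simple random walk on $G$.
\end{itemize}
\end{proposition}
\begin{proof}
i) We begin with the following observation.
\begin{itemize}
\item[$(*)$] Suppose that two active entries of $w$ in consecutive rounds have different vertices, and that one of them lies in an open district. Then their labels differ.
\end{itemize}
This is clear if the districts differ. Otherwise it follows from (R2) and Lemma \ref{l:cards}\,a).

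Suppose that $Y^w_{m,2}$ is not active. By (R1), $w$ has the itinerary of its pair in rounds $m-1$ and $m$. The vertex $Y^w_{m,1}$ then differs from both entries of round $m-1$, and it lies in an open district by (C1). By induction, $X^w_{m-1}$ is the label of an active entry. So $(*)$ gives $Z^w_{m,1}\ne X^w_{m-1}$, and the second entry is not used.

Now let $y^p_{m,1}$ be free and let $w$ belong to $p$. By (R1), plainness and $(*)$, the label $Z^w_{m,1}$ differs from all labels of $w$ in rounds $m-1$ and $m+1$, whatever exchanges are made. Hence $w$ uses its first entry in rounds $m$ and $m+1$. The second claim follows by induction on the round.

ii) Suppose that $X^w_m=X^{w'}_{m'}$ with $w\ne w'$ and $m\le m'\le m+1$. The two entries concerned lie in one district. If they lay in different rooms, this district would have a wall between rounds $m$ and $m+1$. These rounds would then belong to one window $\ell$, and the district would be closed in both. By (C1) we would have $w=W_\ell=w'$, a contradiction. So the entries lie in one room and have the same card. Lemma \ref{l:cards}\,b) gives $m'=m+1$ and $w<w'$, which is (\ref{e:avoid}).

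iii) Let $w$ belong to $p$, and condition on $\Theta$ and on the exchanges of $p$. The labels of $w$ have the same conditional law as under independent uniform injections. By Lemma \ref{l:cards}\,a), they are therefore distributed as the active entries of the itinerary $\widehat Y^w$ obtained from $Y^w$ by applying, in each room, an independent uniform permutation of its district. By i), $X^w$ has the law of the walk determined by $\widehat Y^w$.

Now condition only on the signals and on the districts of the entries of $Y^w$. This fixes the rooms. By Propositions \ref{p:plan}\,ii) and \ref{p:chain}\,ii), the terms of $Y^w$ are then independent, and each is uniform subject to its two districts. This law is invariant under permutations within rooms. Hence $\widehat Y^w$ has the same law as $Y^w$, which is a uniform itinerary.
\end{proof}

With no exchanges we already have an avoidance coupling of $k_0$ walkers. To make it Markovian, we use the exchanges to write the hidden state into the configuration.

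\begin{proof}[Proof of Theorem \ref{t:main}]
Let $X$ be the coupling without exchanges, and let $E_m$ be the set of walkers that use their second entry in round $m$. For $m\ge0$ and $\ell=\lfloor m/T\rfloor$, put
\[
H_m=(m\bmod T,\ \Theta_{\ell-1},\Theta_\ell,\Theta_{\ell+1},\ \pi_\ell,\pi_{\ell+1},\ E_m).
\]
Round $m$ meets only blocks $\ell$ and $\ell+1$, so $H_m$ determines $X_m$ and the free entries of that round. The first six components form a time-homogeneous Markov chain. Their values at time $m+1$, together with $H_m$, determine $E_{m+1}$, and $E_0=\emptyset$. Thus $H$ is a time-homogeneous Markov chain.

By (C2), at most $4C_0N\log n+4$ walkers have an active second entry in round $m$, and the first six components determine who they are. So $H_m$ takes at most
\[
T\,n^{3(4T+13)}\,n^{2(8T+1)}\,2^{4C_0N\log n+4}\le2^B
\]
values, for an integer $B\le CN\log n=o(n)$. Encode these values by strings of $B$ bits, and select $B$ registers in each half, one for each bit.

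The {\em reading} of a register in a given round is the parity of the number of its pairs whose first walker is at a larger vertex than the second. By Proposition \ref{p:coupling}\,i), an exchange flips the reading of its register in its round and changes no other reading. By Lemma \ref{l:cards}\,d), each register has at least $100-2\cdot44\ge2$ free entries in every round.

Given $\Theta$ and $(\pi_\ell)$, proceed independently for every round $m\ge0$ and every selected register. Among the sets of its free entries in round $m$ whose exchange makes the reading equal to the corresponding bit of $H_m$, choose one uniformly, and perform those exchanges. Call the resulting process $\widetilde X$.

A uniform subset of prescribed parity, in a set with at least two elements, contains any given element with probability $1/2$. Hence, given $\Theta$ and $(\pi_\ell)$, the exchanges of a pair in a selected register are independent fair coins attached to its free entries. The free entries depend only on $\Theta$, and the other pairs make no exchanges. By Proposition \ref{p:coupling}, $\widetilde X$ is an avoidance coupling.

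Let $\widetilde X^-_m$ and $\widetilde X^+_m$ be the positions of the two halves in round $m$. Given $H$, all these vectors are independent, and the laws of $\widetilde X^\pm_m$ depend only on $H_m$. Moreover, each of $\widetilde X^\pm_m$ determines $H_m$ through its readings. Consequently, in the sequence
\[
\widetilde X^-_0,\ \widetilde X^+_0,\ \widetilde X^-_1,\ \widetilde X^+_1,\ \dots
\]
the law of each term given all earlier ones is a function of the preceding term, and this function does not depend on $m$. When a walker is about to move, the preceding term consists of the current positions of the other half. The coordinates of the new term that have already been revealed are current positions as well. Conditioning on them shows that $\widetilde X$ is Markovian.

The same argument applies after deleting any walkers outside the selected registers. This covers $400B\le k\le k_0$. For smaller $k$ we use \cite[Theorem 7.1]{AHMWW}, which gives a Markovian avoidance coupling on each of $K_n$ and $K_n^*$ for every $k\le n/(56\log_2n)$. This bound exceeds $400B$ for large $n$. In view of (\ref{e:par}), the proof is complete.
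\end{proof}

It remains to prove Proposition \ref{p:plan}.

\section{Conditional law of the signal}\label{s:signal}

Let $U,\eta_1,\eta_2,\dots$ be independent and uniform on $\Z_N$. Define $\xi_t$ and $S_t=\Z_N\setminus\{\xi_1,\dots,\xi_t\}$ recursively, starting from $S_0=\Z_N$. If $\eta_t=U$ and $|S_{t-1}|\ge2$, choose $\xi_t$ uniformly in $S_{t-1}\setminus\{U\}$, and say that step $t$ is {\em redirected}. Otherwise put $\xi_t=\eta_t$.

Here $\eta$ plays the part of the driving noise in \cite{CCD}, and redirection plays the part of the drift. As in that paper, the law of the steered process is identified by computing the conditional law of the signal.

\begin{lemma}\label{l:bridge}
The variables $\xi_1,\xi_2,\dots$ are i.i.d.\ and uniform on $\Z_N$. On the event $S_t\ne\emptyset$,
\begin{equation}\label{e:filter}
\PP[U=u\mid\xi_1,\dots,\xi_t]=\frac{\mathbf 1_{\{u\in S_t\}}}{|S_t|}.
\end{equation}
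In particular, $\xi$ first hits $U$ at the time when it covers $\Z_N$. Moreover, for all $x\in\Z_N$,
\begin{equation}\label{e:bounds}
\PP[\xi_t=x\mid U,\xi_1,\dots,\xi_{t-1}]\le\frac2N,\qquad \PP[\xi_t=x\ne\eta_t\mid U]\le\frac1{N(N-1)}.
\end{equation}
\end{lemma}
\begin{proof}
Formula (\ref{e:filter}) holds for $t=0$. Assume it for $t-1$, and write $S=S_{t-1}$ and $s=|S|$. If $s\le1$, then $\xi_t=\eta_t$ is uniform and independent of $U$ and of the past, and (\ref{e:filter}) is preserved. If $s\ge2$, then for $u\in S$,
\[
\PP[\xi_t=x\mid U=u,\xi_1,\dots,\xi_{t-1}]=\begin{cases}1/N,&x\notin S,\\ s/(N(s-1)),&x\in S\setminus\{u\},\\ 0,&x=u.\end{cases}
\]
Averaging over $u\in S$ gives $1/N$ for every $x$. For fixed $x$, the right-hand side is constant over $u\in S\setminus\{x\}$, and it vanishes if $u=x$. Bayes' formula now gives (\ref{e:filter}) at time $t$.

The first bound in (\ref{e:bounds}) is read off from the same display. For the second, given $U=u$, step $t$ is redirected with probability at most $1/N$, and never to $u$. The construction is invariant under the permutations of $\Z_N$ that fix $u$, so the other $N-1$ destinations are equally likely.
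\end{proof}

The districts have unequal sizes, so we need to turn uniform districts into slightly non-uniform ones. The next lemma does this by choosing between two proposals. The outcome is then open whenever both proposals are.

\begin{lemma}\label{l:two}
Let $Q$ be a law on $\Z_N$ with $N|Q(a)-Q(a')|\le1$ for all $a,a'$, and let $A,A'$ be independent and uniform on $\Z_N$. Select $A'$ with probability $N(Q(A')-Q(A))^+$, and select $A$ otherwise. The selected point has law $Q$.
\end{lemma}
\begin{proof}
It equals $a$ with probability
\[
\frac1N+\frac1N\sum_{a'}\big[(Q(a)-Q(a'))^+-(Q(a')-Q(a))^+\big]=\frac1N+\frac{NQ(a)-1}N=Q(a).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:plan}]
Let the signal $U$ and the variables $\alpha^i_t$, for $i\in[r]$ and $t\in[4T]$, be independent and uniform on $\Z_N$. The pair $(i,j)$ carries out the construction of Lemma \ref{l:bridge} with the common signal $U$ and with
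\[
\eta_t=\alpha^i_t+j.
\]
All its further random choices, including the redirections, use randomness of its own. For round $m\in\{0,\dots,T-1\}$ it forms four {\em proposals}
\[
A_{m,e}=\xi_{4m+e}+\lfloor m/2\rfloor,\qquad e=1,2,3,4.
\]
It selects $a$ from $A_{m,1},A_{m,2}$ by Lemma \ref{l:two} with $Q(a)=|D_a|/n$, and draws $y_{m,1}$ uniformly from $D_a$. It then selects $a'$ from $A_{m,3},A_{m,4}$ with $Q(a')=|D_{a'}\setminus\{y_{m,1}\}|/(n-1)$, and draws $y_{m,2}$ uniformly from $D_{a'}\setminus\{y_{m,1}\}$. The lemma applies because $2N\le n-1$. Let $P$ be the law of the resulting plan.

For every pair, $\eta$ is i.i.d.\ uniform and independent of $U$. This gives i). By Lemma \ref{l:bridge} the proposals of a pair are i.i.d.\ uniform, so its itinerary is uniform by Lemma \ref{l:two}. The second law $Q$ depends on $y_{m,1}$ only through its district. All districts can therefore be selected before any vertex is drawn, which gives the conditional statement in ii). Finally, iii) is Lemma \ref{l:est}.
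\end{proof}

\appendix
\section{Auxiliary results and their proofs}

\subsection{Laws with small support}

\begin{lemma}\label{l:support}
Let $\mu$ be a law on a finite set, and let $f_1,\dots,f_d$ be functions on this set, each taking at most $M$ values. Then $\mu$ is a convex combination of laws which charge at most $dM$ points each, and under which every $f_i$ has the same distribution as under $\mu$.
\end{lemma}
\begin{proof}
The laws that give each $f_i$ the required distribution form a polytope containing $\mu$. It is defined by nonnegativity and by at most $dM$ linear equations. If one of its points has more than $dM$ positive coordinates, then the homogeneous equations have a nonzero solution supported on these coordinates, and the point is not extreme. Now write $\mu$ as a convex combination of extreme points.
\end{proof}

\subsection{The probability of compatibility}

\begin{lemma}\label{l:est}
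There is an absolute constant $C_0\ge1$ such that, for large $n$, two independent plans with the law $P$ of Section \ref{s:signal} are compatible with probability at least $1-n^{-10}$.
\end{lemma}
\begin{proof}
We show that each of (C1)--(C4) fails with probability $O(n^{-12})$. The only property of $r$ that we use is $r\le n/N$, so the choice of $C_0$ does not depend on $h$.

For (C1), a proposal is closed exactly when the corresponding $\xi_t$ equals $U$. By Lemma \ref{l:bridge}, this requires $S_{8N}=\emptyset$. The variable $|S_{8N}|$ has mean $N(1-1/N)^{8N}\ge4^{-8}N$. It is a function of $8N$ independent variables, and changes by at most $1$ when one of them is changed. The bounded differences inequality \cite{M} gives $\PP[S_{8N}=\emptyset]\le e^{-cN}$. We then sum over the pairs and the two plans.

For (C3), each $y^p$ is a uniform itinerary over $4N$ rounds. A given round has an entry in a given district with probability at most $2(b+1)/n\le4/N$. Hence at least $t$ rounds do so with probability at most $16^t/t!$. For $t=\lceil\frac12\log n\rceil$, this is eventually smaller than any power of $1/n$. A given vertex occurs in at least $30$ rounds with probability at most $(8N/n)^{30}\le n^{-15}$. A union bound over pairs, districts and vertices deals with (C3).

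For (C2) and (C4), let $\PP^*$ denote probability conditional on the two signals. Under $\PP^*$ the teams are independent. Fix one of the $2T$ rounds, and let $m$ be its number within its own plan. The {\em home} of the pair $(i,j)$ in this round is the district with index $\alpha^i_{4m+1}+j+\lfloor m/2\rfloor$. The pairs of a team have distinct homes. For a pair $p$ and a district $D_a$, let $F_{p,a}$ be the event that at least one of the following happens in this round:
\begin{enumerate}
\item the first entry of $p$ lies in $D_a$, which is not its home;
\item the first entry of $p$ lies in $D_a$, and its vertex occurs elsewhere in $y^p$;
\item the second entry of $p$ lies in $D_a$ and is needed.
\end{enumerate}
In case 1, either the first proposal was redirected to $a$, or the second proposal equals $a$ and was selected. By (\ref{e:bounds}), this has probability at most
\[
\frac1{N(N-1)}+\frac2N\cdot\frac Nn.
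\]
Next, given the signals and the earlier entries of $y^p$, any entry equals a given vertex with probability at most $4/(N(b-1))\le5/n$, again by (\ref{e:bounds}). So cases 2 and 3 have probabilities at most $4T(b+1)(5/n)^2$ and $2n(b+1)(5/n)^3$, respectively. Since $N^2\le n$, we obtain
\begin{equation}\label{e:F}
\PP^*[F_{p,a}]\le C/N^2.
\end{equation}

If a team has a special entry in $D_a$ in this round, then $F_{p,a}$ occurs for one of its pairs, because their homes are distinct. By (\ref{e:F}), the number of such teams is a sum of independent indicators whose mean $\lambda$ is at most $Cr/N\le C\log n$. Such a sum is at least $t$ with probability at most $(e\lambda/t)^t$. It therefore exceeds $\frac18C_0\log n$ with probability at most $n^{-13}$, provided that $C_0$ is a large enough absolute constant.

A team has at most $8$ entries in $D_a$ in one round. Indeed, for each of the four proposals, the values $\eta_t$ of its pairs are distinct and at most one pair is redirected, so at most two of its pairs propose $a$. A union bound over the $2TN\le n$ choices of round and district deals with (C2).

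Finally, if several pairs of a team have their first entries in one district, at most one of them is at home. The number of non-plain first entries of team $i$ in the round is therefore at most $2\sum_{j,a}\mathbf 1_{F_{(i,j),a}}$, which has $\PP^*$-mean at most $C$. Adding $1$ to all the $\alpha^i_t$ in both plans preserves their law and permutes the inputs $\eta$ of the pairs of the team cyclically. So each pair has a non-plain first entry with probability at most $C/N$. The pairs of a register belong to distinct teams. Hence more than $30$ of them have non-plain first entries with probability at most
\[
2^{100}(C/N)^{30}\le n^{-14}.
\]
There are at most $n^2$ choices of register and round, which deals with (C4).
\end{proof}

\end{document}
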